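# The limiting size of the giant in the geometric Achlioptas process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A player is shown $n$ pairs of uniformly random points of the unit square and keeps one point of each pair. Kept points at distance at most $r$ are joined, and the player wants the largest component to be small. Müller and Spöhel located the threshold for a giant component at $r=\Theta((n\log\log n)^{-1/3})$ online and at $r=\Theta(n^{-1/3})$ offline. They conjectured that, in both settings, the optimal proportion of points in the largest component converges throughout the threshold regime. We prove both conjectures. Up to one scaling constant for each setting, the two limits are the same continuous function, given by a partition problem in the square. We also answer their question about the largest component slightly below the threshold.

## 1. Introduction

In the *geometric Achlioptas process* a player builds a random geometric graph of radius $r$ by selecting one point from each of $n$ independent uniform pairs in the unit square. In the *online* setting each pair must be answered before the next is seen. In the *offline* setting all pairs are known in advance. Throughout, $\log$ has base 2. Write
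$$r^3=\frac{c}{n\log\log n}\quad\text{(online)},\qquad r^3=\frac cn\quad\text{(offline)}.\tag{1}$$

Müller and Spöhel [15] proved that for fixed $c>0$ the largest component under optimal play has between $g(c)n$ and $f(c)n$ points with high probability (w.h.p.), where $0<g(c)<f(c)<1$. The two conjectures in Section 5 of their paper assert that in each setting the proportion has a limit.

### 1.1. Our results

For a family $P$ of disjoint subsets of the unit square with areas $x_1\ge x_2\ge\cdots$, define its *load* by
$$\Lambda(P)=\sup_k\frac{(x_1+\dots+x_k)^2}{k}.$$
A *network* $\Gamma$ is a finite union of line segments in $[0,1]^2$. Its *faces* are the components of $(0,1)^2\setminus\Gamma$, and $\Lambda(\Gamma)$ is the load of its faces. Put
$$F(L)=\inf\{\Lambda(\Gamma):\Gamma\text{ is a network of length at most }L\}.$$

**Theorem 1.** *There is a constant $\kappa_{\rm on}\in(0,\infty)$ such that the following holds in the online setting for every fixed $c>0$.*

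*(i) Some strategy w.h.p. keeps all components of order at most $(F(\kappa_{\rm on}/c)+o(1))n$.*

*(ii) Every strategy w.h.p. creates a component of order at least $(F(\kappa_{\rm on}/c)-o(1))n$.*

**Theorem 2.** *There is a constant $\kappa_{\rm off}\in(0,\infty)$ such that the following holds in the offline setting for every fixed $c>0$.*

*(i) W.h.p. some choice of points has all components of order at most $(F(\kappa_{\rm off}/c)+o(1))n$.*

*(ii) W.h.p. every choice of points has a component of order at least $(F(\kappa_{\rm off}/c)-o(1))n$.*

So the player can afford walls of total length $\kappa/c$, in any shape. The constants are defined in Section 2; we do not compute them. The following properties of $F$ are proved in the Appendix.

**Proposition 3.** *The function $F:(0,\infty)\to(0,1)$ is continuous, and $F(L)=\Theta(L^{-2})$ as $L\to\infty$. Moreover,*
$$F(L)=(1-L^2/\pi)^2\qquad\text{for }L\le\sqrt{\pi(1-2^{-1/2})}=0.959\ldots$$

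For $c=n^{-o(1)}$ tending to zero, Müller and Spöhel [15, Section 5] observe that their strategies achieve $O(c^2n)$ and that $\Omega(c^4n)$ is unavoidable. They ask for the true order. It is the former.

**Theorem 4.** *In either setting, let $c=c(n)\le1$ satisfy $c=n^{-o(1)}$. Whatever the player does, w.h.p. there is a component of order $\Omega(c^2n)$.*

### 1.2. Background and related work

The closest earlier work is [15]. We take from it the idea of defending a barrier, a coupon collector estimate, and the device of pausing the process before forcing its last connections. The doubly exponential recursions in Sections 3.1 and 4.2 adapt the layered induction of Azar, Broder, Karlin and Upfal [3]. Ignasiak and Lichev [10] recently studied connectivity and Hamiltonicity in this model. We know of no earlier progress on the two conjectures.

The offline problem resembles random satisfiability, and we borrow from that subject. Lemma 9 is a Poisson form of the interpolation of Bayati, Gamarnik and Tetali [4]. Abbe and Montanari [1] showed that interpolation and a sufficiently narrow transition window together give a limiting threshold. Such a window was established for random $k$-SAT in 2026 by Carenini and by OpenAI; see [8] for an exposition of the latter proof. As in that proof, we apply an Efron–Stein inequality to a hitting time. We also trade short constraints for longer ones, an idea going back to Friedgut [7].

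Finding a scale at which curves are flat is in the spirit of Jones [12]. Our use of relative entropy is in the spirit of Marton [14].

### 1.3. About the proofs

Lower and upper bounds refer to the length of wall that can be defended.

*Lower bounds.* Protection tasks that are feasible at intensities $\lambda_z$ turn out to be jointly feasible at intensity $(\sum_z1/\lambda_z)^{-1}$. Online, this lets us assemble many copies of a fixed finite strategy into walls of thickness slightly above $\log\log n$. Offline, we join short walls into long ones and close the gaps with circles.

*Upper bounds.* We find empty curves between the large components. Online, there are about $\log\log n$ layers of them shortly before the end. We cover the curves by thin rectangles, fix the rectangles by the pigeonhole principle, and compare with the definition of $\kappa$.

## 2. Preliminaries

Put $H=\log\log n$. We write $|A|$ for area and $A^+$ for the closed $\frac12$-neighbourhood of $A$. We ignore rounding where it is immaterial.

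Rescale so that the connection radius is 1 and the square is $S=(0,s)^2$. Loads always refer to areas divided by $s^2$. Adding points cannot shrink the largest component. We may therefore take the number of pairs to be Poisson, with mean $n+n^{2/3}$ in Section 3 and $n-n^{2/3}$ in Section 4. The pairs then arrive during the time interval $[0,1]$ as a Poisson process on $S\times S$, with intensity
$$\lambda=\frac{c+o(c)}{sH}\quad\text{(online)},\qquad\lambda=\frac{c+o(c)}s\quad\text{(offline)}.$$

We use the following case of the supply–demand form of Hall's theorem.

**Lemma 5.** *Let $m_v,\gamma_v\ge0$ be finitely many numbers with $\sum_{v\in I}\gamma_v\ge(\sum_{v\in I}m_v)^2$ for all $I$. Then there are $p_{vw}=1-p_{wv}\in[0,1]$ with $2m_v\sum_wm_wp_{vw}\le\gamma_v$ for all $v$.*

Call a density $g\ge0$ on a bounded Borel set $\Omega$ *$\lambda$-admissible* if
$$\int_Ag\ge\lambda|A|^2\qquad\text{for all Borel }A\subseteq\Omega.$$
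All our densities are step functions, on finite partitions that depend neither on time nor on chance.

A *$\lambda$-process* is a point process on $\Omega\times[0,1]$ of finite mean whose predictable intensity $g_t$ is always $\lambda$-admissible. Admissibility survives conditional expectation, so we may take $g_t$ to be a function of the process's own past. This function determines the law of the process [11]. A $\lambda$-process remains one if we restrict it to a subset, or move finitely many pieces of $\Omega$ rigidly to disjoint positions.

**Lemma 6.** *Consider the online game of intensity $\lambda$. Let $\Omega_1,\dots,\Omega_m$ be possibly overlapping sets, and suppose $\sum_z1/\lambda_z\le1/\lambda$. For each $z$, prescribe on $\Omega_z$ either a $\lambda_z$-admissible density $g^z_t$ computed from the past of the game, or the law of a $\lambda_z$-process. The player can answer the pairs meeting $\bigcup\Omega_z$ so that:*

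- *in the first case, the selected points have intensity at most $g_t^z$ on $\Omega_z$;*
- *in the second case, the selected points in $\Omega_z$ belong to a simulated process with the prescribed law.*

*Simulated processes on pairwise disjoint sets are independent.*

*Proof.* In the second case let $g^z_t$ be the intensity of the simulated process, given its past. Put $g(x)=\min\{g_t^z(x):x\in\Omega_z\}$. Split a set $A$ into parts $A_z$ according to where the minimum is attained. By Cauchy–Schwarz,
$$\int_Ag\ge\sum_z\lambda_z|A_z|^2\ge\lambda|A|^2.$$
The player selects a point outside $\bigcup\Omega_z$ when he can. For the remaining pairs, Lemma 5 on a common refinement of the partitions gives a randomized rule whose selections have intensity at most $g$.

He feeds each selected point to every simulated process whose domain contains it. He also adds to each process independent fictitious points, at the rate that raises its intensity to $g_t^z$. Processes on disjoint sets never jump together, so their joint intensity, and hence their joint law, is that of independent copies. ∎

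**The online constant.** The *ends* of an $a\times b$ rectangle are its sides of length $b$. A *$k$-wall* in the rectangle, for a given set $\xi$, consists of $k$ curves in the rectangle that join its ends, are at distance more than 1 from each other, and are at distance more than $\frac12$ from $\xi$. One additional point spoils at most one of the curves.

An *$\varepsilon$-scheme* consists of

- $a\times b$ rectangles $R_1,\dots,R_N$ at mutual distance more than 1, where $2\le b\le\varepsilon a$;
- positive integers $k_1,\dots,k_N$;
- a $\lambda_0$-process on $\bigcup R_i^+$ such that, for each $i$, its final point set leaves a $k_i$-wall in $R_i$ with probability at least $1-\varepsilon$.

Its *value* is $\lambda_0a\sum_ik_i$. Define
$$\kappa_{\rm on}=\inf_{\varepsilon>0}\ \sup\{\text{values of }\varepsilon\text{-schemes}\}.$$

**The offline constant.** Consider Poisson processes of pairs in the whole plane, coupled so as to increase with the intensity $\lambda$. A compact set $\Gamma$ is *$\lambda$-free* if no pair has both points in $\Gamma^+$. Rectangles are *blocked at $\lambda$* if each contains a curve joining its ends, and the union of these curves is $\lambda$-free. Let $\lambda(a)$ be the supremum of the intensities at which an $a\times a$ square is blocked with probability at least $\frac12$. Define
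$$\kappa_{\rm off}=\limsup_{a\to\infty}a\lambda(a).$$

We prove the following in each setting, where $\kappa\in[0,\infty]$ is the corresponding constant and $c$ is fixed.

**Proposition 7.** *If $\Gamma$ is a network of length $L$ and $cL<\kappa$, then the player can w.h.p. keep all components of order at most $(\Lambda(\Gamma)+o(1))n$.*

**Proposition 8.** *If $cL>\kappa$ and $\varepsilon>0$, then, whatever the player does, w.h.p. some component has order at least $(F(L)-2\varepsilon)n$.*

By Proposition 3, $F$ tends to 0 at infinity and to 1 at zero. The bounds of [15] quoted after (1) therefore exclude $\kappa=\infty$ and $\kappa=0$. Theorems 1 and 2 then follow from the continuity of $F$.

## 3. Lower bound proofs

Regard $s\Gamma$ as a plane graph. The *core* of a face is the set of its points at distance at least $\sqrt s$ from $s\Gamma$.

Only $o(n)$ pairs have a point within $\sqrt s+1$ of $s\Gamma$, w.h.p. It suffices to answer these pairs so that no component meets two cores. Indeed, apply Lemma 5 with the areas of the faces as the $m_v$ and with $\gamma_v=\Lambda(\Gamma)$. This gives a rule for the other pairs that w.h.p. places at most $(\Lambda(\Gamma)+o(1))n$ points in each face.

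We also use the following consequence of the homotopy invariance of winding numbers.

> **(T)** If each edge of $s\Gamma$ is replaced by a curve with the same endpoints, lying within $o(\sqrt s)$ of it, then these curves meet every path in $S$ between different cores.

### 3.1. Proof of part (i) of Theorem 1

Choose a small $\delta>0$ and a number $\theta$ with $(1+4\delta)cL<\theta<\kappa_{\rm on}$. Let $\varepsilon$ be sufficiently small in terms of $\delta$, and fix an $\varepsilon$-scheme of value at least $\theta$. Implicit constants may depend on the scheme and on $\Gamma$.

**The bands.** Let $q=\lfloor a/5b\rfloor$. Each $R_i$ contains $q$ *pieces* of size $4b\times b$ at mutual distance at least $b$. A $k_i$-wall in $R_i$ gives one in each piece.

Cut $s\Gamma$ into a bounded number of segments. Give each segment a class $(i,j)\in[N]\times[q]$, so that class $(i,j)$ has total length $Lsk_i/(q\sum k_{i'})$. Around every endpoint of a segment put a *junction disc* of radius $H^4$.

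Along a segment of class $(i,j)$ lay a rectangular grid, stopping at distance $H^3$ from the endpoints. Taking the segment to be horizontal, the meshes have width $a-b$ and height $3b$. The grid has
$$M=\lceil(1+\delta)H/k_i\rceil$$
main rows of horizontal edges, with three spare rows above and below.

Cover each horizontal edge by a concentric $a\times b$ rectangle, and each vertical edge by a concentric upright $4b\times b$ rectangle. We call these rectangles *slots*. The slots at a vertex all contain the $b\times b$ square centred there. The horizontal slots of a main row form a *strip*, and the convex hull of the $M$ strips is the *band*.

Colour horizontal slots by the parity of their column, and vertical slots, with two further colours, by the parity of their row. Slots of the same colour are at distance more than 1. Each class has $(1+o(1))J/q$ slots of each colour, where
$$J=\frac{(1+\delta)HLs}{2(a-b)\sum k_i}.$$

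For each horizontal colour take $(1+o(1))J$ copies of the scheme. Fill the slots of the classes $(i,\cdot)$ with their rectangles $R_i$. For each vertical colour take $(1+o(1))J/q$ copies. Fill the slots of class $(i,j)$ with the $j$th pieces of their rectangles $R_i$. Anything left over is discarded. In Lemma 6 these copies contribute
$$(1+o(1))\frac{2J(1+1/q)}{\lambda_0}\le\frac{(1+2\delta)HLs}{\theta}$$
to $\sum1/\lambda_z$. This leaves room for two $\lambda'$-admissible densities, where $1/\lambda'=\delta HLs/\theta$.

The first is the constant $\lambda'|\Omega_0|$ on the $\frac12$-neighbourhood $\Omega_0$ of the junction discs. As $\lambda'|\Omega_0|^2=o(1)$, w.h.p. no point of $\Omega_0$ is selected.

To define the second, call a path *occupied* by a point set $\xi$ if it lies in $\xi^+$. For each column more than $2H^2$ columns from the ends of its band, let its *window* $W$ be the part of the band within $H^2$ columns of it. A *breach* is an occupied path in $W$ that starts at the top of this column and reaches the bottom or an end of $W$.

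The *reserve* of $W$ is the least number of points whose addition to the currently selected points creates a breach. Put $h=\lceil H\rceil$, and let the *level* of $W$ be $h$ minus its reserve. For $x\in\bigcup W^+$, let $\operatorname{lev}(x)$ be the largest level of a window with $x\in W^+$. The second density is
$$g_t(x)=2\lambda'\,|\{y:\operatorname{lev}(y)\ge\operatorname{lev}(x)\}|.\tag{2}$$
It is $\lambda'$-admissible, because $\operatorname{lev}(y)\ge\operatorname{lev}(x)$ on at least half of any set $A\times A$. The player follows Lemma 6.

**Most windows keep their reserve.** We claim that every window satisfies
$$\mathbb P(\text{final reserve}\le h)\le e^{-M}.\tag{3}$$
Write $k=k_i$. Call a slot *weak* if its simulated process leaves no $k$-wall in it. Within one band, slots of one colour come from different copies, and these copies have disjoint domains. They are therefore weak independently, each with probability at most $\varepsilon$.

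Suppose that adding a set $X$ of at most $h$ points creates a breach. Note that $h/k\le(1-\delta/2)M$. The breach visits a connected set of $\ell\ge M-1$ meshes. To each visited mesh attach the 24 slots of the $3\times3$ block around it. We show that at least $\delta\ell/400$ attached slots are weak.

Suppose first that $\ell\ge96M$. Call a slot $R$ *heavy* if $R^+$ contains at least $k$ points of $X$. There are at most $4M$ heavy slots. A slot that is neither weak nor heavy contains a curve joining its ends that the breach cannot meet. Such curves intersect whenever their slots are perpendicular and share a vertex. If all 24 slots of a block had such curves, they would enclose its central mesh, which the breach could then not visit. Each slot belongs to at most 12 blocks, so at least $\ell/12-4M\ge\ell/24$ attached slots are weak.

Suppose next that $\ell<96M$. Since $96M<H^2$, the breach crosses all $M$ strips. A crossing of a strip either stays inside one horizontal slot, or crosses a vertex square horizontally. So there is a slot in which it meets every curve joining the ends. Either this slot is weak, or at least $k$ points of $X$ lie within $\frac12$ of the strip. The latter holds for at most $(1-\delta/2)M$ strips, and a slot meets at most two strips. Hence at least $\delta M/4\ge\delta\ell/400$ attached slots are weak.

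At least a quarter of these weak slots have the same colour. Counting connected sets of meshes and subsets of their slots bounds the probability in (3) by
$$\sum_{\ell\ge M-1}C^\ell\varepsilon^{\delta\ell/1600},$$
where $C$ is absolute. This proves (3) when $\varepsilon$ is small.

**No window is breached.** Let $N_j$ count the windows of final level at least $j$. Put
$$\nu_j=sH^{-10}2^{-2^j},\qquad\text{so that}\qquad\nu_{j+1}=H^{10}\nu_j^2/s.$$
There are $O(s)$ windows and $M=\Omega(H)$. By (3) and Markov's inequality, $N_0\le\nu_0$ w.h.p.

Levels start negative, by (3), and never decrease. A selected point raises the level of $W$ by at most one, and only if it lies in $W^+$. Each $W^+$ has area $O(H^3)$, and each point lies in $O(H^2)$ of them.

While at most $\nu_j$ windows have level at least $j$, (2) shows that points are selected in their neighbourhoods at total rate $O(\lambda'H^6\nu_j^2)$. Since $\lambda'=O(1/(sH))$,
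$$\mathbb E\big[N_{j+1};\,N_j\le\nu_j\big]=O(H^7\nu_j^2/s)=O(H^{-3}\nu_{j+1}).$$
Apply Markov's inequality for each $j<h$. W.h.p. $N_h\le\nu_h\le s/n<1$, so no window is breached.

By planar duality, each band then contains a curve between its junction discs that meets no occupied path. Edges of the geometric graph are occupied paths, so by (T) no component meets two cores. This proves Proposition 7 online. ∎

### 3.2. Proof of part (i) of Theorem 2

Let $\mathcal V$ be a countable family of Borel subsets of a bounded region. A *constraint* is a set of one or two points. It *excludes* those $V\in\mathcal V$ that contain it. For a Poisson process of constraints with finite intensity measure $\mu$, let $p(\mu)$ be the probability that some $V$ is not excluded. Let $\mu[\Phi]$ be the measure of the constraints contained in $\Phi$.

**Lemma 9.** *If $\mu_1[\Phi]\le\mu_0[\Phi]+\beta$ for all Borel sets $\Phi$, then $p(\mu_1)\ge e^{-\beta}p(\mu_0)$.*

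*Proof.* Put $p_t=p((1-t)\mu_0+t\mu_1)$. Let $\Phi$ be the intersection of the sets that are not excluded. A new constraint excludes all of them exactly when it lies in $\Phi$. The Poisson perturbation formula [13, Chapter 19] gives
$$p_t'=\mathbb E\big[\mu_0[\Phi]-\mu_1[\Phi];\ \text{some set is not excluded}\big]\ge-\beta p_t.\qquad∎$$

We apply this to sets $V=\Gamma^+$. Freeness survives a small thickening of $\Gamma$, so countably many sets $\Gamma$ always suffice.

Let $R_i$ be rectangles at mutual distance more than 1, and let $1/\lambda=\sum1/\lambda_i$. For $\Phi\subseteq\bigcup R_i^+$ we have $\lambda|\Phi|^2\le\sum\lambda_i|\Phi\cap R_i^+|^2$. Hence
$$\mathbb P(\text{the }R_i\text{ are blocked at }\lambda)\ge\prod_i\mathbb P(R_i\text{ is blocked at }\lambda_i).\tag{4}$$

The next lemma closes small gaps and makes unlikely walls likely.

**Lemma 10.** *Fix $C$ and let $\ell\to\infty$, with $1/C\le\lambda\ell\le C$ and $2\le\rho\le\ell^{1/5}$. Let $\mathcal P$ be a family of paths in a square of side $C\ell$, each of diameter at least $2\rho+\log^3\ell$. Fix at most $C$ discs of radius $\rho$. Suppose that with probability at least $\ell^{-C}$ some $\lambda$-free set meets all paths of $\mathcal P$ that avoid the discs. Then w.h.p. some $(1-\ell^{-1/4})\lambda$-free set meets all paths of $\mathcal P$.*

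*Proof.* Let $Z(\mathcal P)$ be the supremum of the intensities at which some free set meets all paths of $\mathcal P$, truncated to the interval $[1/(\ell\log\ell),(\log\ell)/\ell]$. Call a probability *negligible* if it is $\ell^{-\omega(1)}$, uniformly.

*Step 1: closing one gap.* Let $B$ be a disc of radius $\rho$, and let $\mathcal P^B$ consist of the paths avoiding $B$. We claim that, except with negligible probability,
$$Z(\mathcal P^B)-Z(\mathcal P)\le\rho^2\ell^{-2}\log^9\ell.\tag{5}$$

Put $K=\lceil\log^2\ell\rceil$. Let $B_j$ be the closed disc of radius $\rho+2j$ concentric with $B$. For $1\le j\le K$, let $A_j=B_j\setminus B_{j-1}$, and let $C_j$ be the middle circle of $A_j$. Fix an intensity $u\le(\log\ell)/\ell$.

Let $\Pi_j$ be the set of pairs with both points outside $B_j$. A *$j$-solution* is a compact set that meets all paths of $\mathcal P^B$ and is free with respect to $\Pi_j$. Let $X_j$ be the set of points outside $B_j$ whose partners lie in $A_j$. It is a Poisson process independent of $\Pi_j$, with intensity at most
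$$\eta=2|A_K|(\log\ell)/\ell.$$

Say that $j$ *succeeds* if no pair lies inside $A_j$ and some $j$-solution $\Gamma$ has $\Gamma^+\cap X_j=\emptyset$. In this case replace the part of $\Gamma$ inside $C_j$ by $C_j$ itself. The result is $u$-free, since its $\frac12$-neighbourhood lies in $A_j\cup(\Gamma^+\setminus B_j)$. It meets every path of $\mathcal P$, since a path that misses $C_j$ lies entirely outside $C_j$.

Let $\pi_j$ be the conditional probability, given $\Pi_j$, that some $j$-solution $\Gamma$ has $\Gamma^+\cap X_j=\emptyset$. The set $\Pi_j$ determines the success of all larger indices. Also, a pair lies inside $A_j$ with probability $o(1)$, independently of $\Pi_j$. Expose the pairs in the order $j=K,\dots,1$. The probability that all $\pi_j\ge\frac12$ and no index succeeds is at most $(3/4)^K$.

Now condition on $\Pi_j$, and suppose $\pi_j<\frac12$. We have $\eta|\Phi|\le\eta^2|\Phi|^2+\frac14$. By Lemma 9, a fresh batch of pairs of intensity $\eta^2$ outside $B_j$ leaves some $j$-solution free with probability at most $e^{1/4}/2<3/4$. Raising $u$ by $K\eta^2$ supplies $K$ independent batches. Therefore
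$$\mathbb P\big(Z(\mathcal P)<u,\ Z(\mathcal P^B)>u+K\eta^2\big)\le(K+1)(3/4)^K.$$
A union bound over the multiples $u$ of $\ell^{-2}$ gives (5).

*Step 2: concentration.* Write $Z=Z(\mathcal P)$. Tile a neighbourhood of the square with cells of side $\frac14$, and group the pairs by the cell of their first point. Let $Z^v$ be the value of $Z$ after group $v$ is resampled, and put $D=\sum_v(Z-Z^v)_+^2$. The Efron–Stein inequality and its moment version [5, Theorem 2] give
$$\operatorname{Var}Z\le\mathbb ED,\qquad\|(Z-\mathbb EZ)_+\|_q\le\sqrt{3q\,\|D\|_{q/2}}\quad(q\ge2).\tag{6}$$

If $Z$ equals its lower truncation value then $D=0$. Otherwise choose $\Gamma$ in the square that meets all paths and is free at all intensities below $Z$. The cells meeting $\Gamma$ lie in $\Gamma^+$, so their union contains no pair of intensity $1/(\ell\log\ell)$. A given union of $m$ cells has this property with probability $\exp(-m^2/(256\ell\log\ell))$, and there are $\ell^{O(m)}$ such unions. So, except with negligible probability, only $O(\ell\log^3\ell)$ cells meet $\Gamma^+$.

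If $v$ misses $\Gamma^+$, then $Z^v\ge Z$. For any other $v$, let $B$ be the disc of radius 2 centred at $v$. Deleting the interior of $B$ from $\Gamma$ shows that $Z(\mathcal P^B)$, after resampling, is at least the original $Z$. By (5) for the resampled process, $Z-Z^v\le4\ell^{-2}\log^9\ell$ for all $v$, except with negligible probability.

Since $D$ is always polynomially bounded, $\|D\|_q\le\ell^{-3+o(1)}$ for every fixed $q$. By (6), the event $Z>\mathbb EZ+\ell^{-4/3}$ has negligible probability, and $Z\ge\mathbb EZ-\ell^{-4/3}$ w.h.p.

Finally, the hypothesis and at most $C$ applications of (5) give $\mathbb P(Z\ge\lambda-\ell^{-4/3})\ge\ell^{-C}/2$. Hence $\mathbb EZ\ge\lambda-2\ell^{-4/3}$. So w.h.p. $Z\ge\lambda-3\ell^{-4/3}>(1-\ell^{-1/4})\lambda$. ∎

**Lemma 11.** *Fix $N$ and $C$. Let $a$ be large, $\log^3a\le b\le a$ and $1/C\le\lambda a\le C$. Suppose that $N$ rectangles of size $a\times b$, at mutual distance more than 1, are blocked at $\lambda$ with probability at least $1/C$. Then an $Na\times5b$ rectangle is blocked at $(1-a^{-1/4})\lambda$ with probability at least $\frac12$.*

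*Proof.* By the pigeonhole principle we can prescribe the endpoints of the $N$ curves to within distance 1 and retain probability at least $a^{-3N}$.

Move the rectangles rigidly into a row, with horizontal gaps of width 2, so that consecutive prescribed endpoints have equal heights. This does not change the law of the relevant pairs. Start at height 0, and reflect each rectangle if necessary so that its change of height is directed towards 0. Then all prescribed heights lie in $[-b,b]$, and all rectangles lie between heights $-2b$ and $2b$.

The curves, together with $N-1$ fixed discs of radius 5, meet all top-to-bottom paths in $[0,Na]\times[-5b/2,5b/2]$. By Lemma 10, w.h.p. a $(1-a^{-1/4})\lambda$-free set meets all these paths. By planar duality, a small thickening of it contains a curve joining the ends. ∎

Now choose $cL<\theta<\theta'<\kappa_{\rm off}$. Take a large $a_0$ such that the $a_0\times a_0$ square is blocked at $\lambda_0=\theta'/a_0$ with probability at least $\frac12$. With $N=5^{11}$, put
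$$a_k=N^ka_0,\qquad b_k=5^ka_0,\qquad\lambda_{k+1}=(1-a_k^{-1/4})\lambda_k/N.$$
If $a_0$ is large, then $\theta\le a_k\lambda_k\le\theta'$ for all $k$. By induction, using (4) and Lemma 11, the $a_k\times b_k$ rectangle is blocked at $\lambda_k$ with probability at least $\frac12$.

Fix a small $\delta>0$, and choose $k$ with $\delta s/N\le a_k\le\delta s$. Then $b_k\le s^{1/10}$ for large $s$. Cut the edges of $s\Gamma$ into $Ls/a_k+O(1)$ segments with lengths in $[a_k/2,a_k]$. Place a rectangle of width $b_k$ along each segment. Shorten it by $O(b_k)$ at both ends, so that the rectangles are at mutual distance more than 1.

By (4), these rectangles are blocked with probability bounded away from zero at intensity $\theta/((L+O(\delta))s)$. For small $\delta$ this intensity exceeds $(1+\delta)\lambda$.

Let $\mathcal P$ consist of the paths in $S$ that join different cores and stay within $\sqrt s$ of $s\Gamma$. Every path between different cores contains such a path. By (T), the blocking curves and a bounded number of fixed discs of radius $O(b_k)$ meet all paths of $\mathcal P$. By Lemma 10, w.h.p. some $\lambda$-free set $\Gamma'$ meets them all. We may take $\Gamma'$ within $\sqrt s$ of $s\Gamma$. The player selects no point of $(\Gamma')^+$, and then no component meets two cores. This proves Proposition 7 offline. ∎

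## 4. Upper bound proofs

### 4.1. Preliminaries

#### 4.1.1. Cells

Fix a small $\tau>0$, and now rescale so that the connection radius is $1+5\tau$. Thus $\lambda sH$ (online) or $\lambda s$ (offline) equals $(1+o(1))c/(1+5\tau)^3$. Implicit constants may depend on $\tau$.

Divide $S$ into *cells* of side $\tau$. A cell is *occupied* if it contains a selected point, and *empty* otherwise. Two cells are *adjacent* if their distance is at most $1+2\tau$. Selected points in equal or adjacent cells are joined. A *cluster* is a component of occupied cells under adjacency.

There are $\exp(n^{2/3+o(1)})$ unions $A$ of cells. By the Chernoff bound, w.h.p. each of them contains both points of at least $n(|A|/s^2)^2-n^{0.9}$ pairs. Consequently, if $P_1,P_2,\dots$ are disjoint unions of cells, each contained in a final cluster, then
$$\text{some component has order at least }n\Lambda(P)-n^{0.9}.\tag{7}$$

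For a union $U$ of cells, let $V(U)$ be its closed $\sigma$-neighbourhood. Here $\sigma\in(\frac12,\frac12+\tau)$ is chosen generically, so that every $\partial V(U)$ is a finite union of disjoint simple closed curves. For disjoint sets $U_i$, the boundaries $\partial V(U_i)$ have total length $O(1)$ in any unit square, since each nearby cell contributes $O(1)$.

#### 4.1.2. Perimeters

Write $S_\beta=(\beta s,(1-\beta)s)^2$, and $\operatorname{Per}_\beta$ for perimeter inside $S_\beta$. We use standard facts on sets of finite perimeter [2].

**Lemma 12.** *Let $P_1,\dots,P_m\subseteq S$ be disjoint, and let $A_1,\dots,A_m$ be bounded sets.*

*(a) If $\sum|A_i\cap P_i|\ge\frac34s^2$, then $\Lambda(P)\ge\frac13s^2/(\sum\operatorname{Per}A_i)^2$.*

*(b) Given $L,\varepsilon>0$, there is $\beta>0$ such that the conditions*
$$\sum|P_i|\ge(1-\beta)s^2,\qquad\sum|A_i\triangle P_i|\le\beta s^2,\qquad\sum\operatorname{Per}_\beta A_i\le2Ls$$
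*imply $\Lambda(P)\ge F(L)-\varepsilon$.*

*Proof.* Take $s=1$, and order the $P_i$ by decreasing area.

(a) Put $\Lambda=\Lambda(P)$ and $k=\lfloor1/(4\Lambda)\rfloor$. The first $k$ sets have total area at most $\frac12$. Each later set has area at most $\sqrt{\Lambda/(k+1)}\le2\Lambda$. Hence $\sum\sqrt{|A_i|}\ge1/(4\sqrt{2\Lambda})$, and the isoperimetric inequality finishes the proof.

(b) Suppose there are counterexamples with $\beta\to0$. By compactness and lower semicontinuity of perimeter, along a subsequence each $P_i$ converges in $L^1$ to a set $P_i^*$, and $\sum\operatorname{Per}_0P_i^*\le2L$. For $k\ge3$ and small $\beta$, the relative isoperimetric inequality gives
$$\sum_{i>k}|A_i\cap S_\beta|=O\big(L\sqrt{1/k+\beta}\big).$$
So the $P_i^*$ partition the square. Their load is at most $F(L)-\varepsilon$.

Merge all but finitely many parts into one part of small area. Braides, Conti and Garroni [6] proved that a partition of a Lipschitz domain into finitely many sets of finite perimeter is an $L^1$-limit of polygonal partitions whose interface lengths converge to its own. Now $\sqrt\Lambda$ is 1-Lipschitz in the $\ell^1$-norm of the areas, and does not increase under refinement. Thus $F(L')\le F(L)-\varepsilon$ for all $L'>L$, contradicting continuity. ∎

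We shall modify sets bounded by disjoint simple closed curves in two ways.

**Erasing.** Take the symmetric difference of the set with the interiors of all its boundary curves of diameter less than $D$. This changes the set by an area of at most $D$ times the erased length. Disjoint sets with disjoint boundaries stay disjoint, because the interior of an outermost erased curve inherits the status of the points just outside it.

**Covering.** Let $W$ be a finite union of closed rectangles and discs. If $W$ covers the boundaries of disjoint sets $V_i$ inside $S_\beta$, then each $V_i\setminus W$ is, inside $S_\beta$, a union of components of $S_\beta\setminus W$. Hence
$$\sum_i\operatorname{Per}_\beta(V_i\setminus W)\le\operatorname{Per}W.\tag{8}$$
Applied to a set $V$ and its complement, this shows that one of $V\setminus W$ and $V\cup W$ has $\operatorname{Per}_\beta$ at most $\frac12\operatorname{Per}W$.

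#### 4.1.3. Covering curves by rectangles

Let $1/\zeta$ be a large perfect square. A curve *runs through* an $a\times\zeta a$ rectangle if it has a subarc in the rectangle that joins the ends and stays at distance at least $\zeta^2a$ from the long sides.

**Lemma 13.** *There is $T=T(\zeta)$ with the following property. For every $\omega>0$ there are at most $T$ lengths $a\in[\omega,T\omega]$, and for each of them a family $\mathcal T_a$ of $a\times\zeta a$ rectangles, $O(\zeta^{-7})$ of which meet any $a\times a$ square, such that the following holds.*

*Take finitely many disjoint simple curves, closed or not, each of length at least $T\omega$ and of total length $\mathcal L$. Then one can choose one of the lengths $a$, and rectangles from $\mathcal T_a$ with disjoint interiors, so that every curve is covered by the chosen rectangles it runs through together with some discs of radius at most $T\omega$. The radii, summed over all curves, total $O(\zeta\mathcal L)$. The implicit constants are absolute.*

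*Proof.* For $0\le j\le\zeta^{-20}$ put $D_j=\omega\zeta^{-20j}$, and let $T\omega$ be the largest of these. Inscribe in each curve the polygon with arclength steps $D_j$, the last step possibly shorter. The total length of the polygons is nonincreasing in $j$. So for some $j$ it drops by at most $\zeta^{20}\mathcal L$ between $D_j$ and $D=D_{j+1}$. Put $a=\zeta^5D$.

The steps of size $D$ cut the curves into at most $2\mathcal L/D$ arcs. Call an arc *straight* if its finer polygon is at most $\zeta^{18}D$ longer than its chord. At most $\zeta^2\mathcal L/D$ arcs are not straight, and we cover each of them by a disc of radius $D$.

The finer polygon of a straight arc lies in a thin ellipse with foci at the endpoints. It follows that the arc is within $2\zeta^9D$ of its chord. Put discs of radius $2\zeta D$ at both endpoints. Call the part of the chord at distance at least $\zeta D$ from both endpoints its *middle*. Choose at most $2\mathcal L/a$ *samples* on the middles, with spacing at most $a$. Every point of an arc not yet covered is within $2a$ of one of its samples.

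Lay a grid of squares of side $\zeta^4D=a/\zeta$. Two middles meeting the same square make an angle $O(\zeta^3)$. Otherwise their chords would cross at distance at least $\zeta D/2$ from their endpoints, at an angle of at least $\zeta^3$. The arcs, being within $2\zeta^9D$ of the chords, would then cross as well.

For each square choose a direction, from the multiples of $\zeta^3$, within $O(\zeta^3)$ of all middles meeting it. Tile the plane by rows of $a\times\zeta a$ rectangles in this direction, and keep those contained in the square.

Call a sample *bad* if it is within $5a$ of a grid line, or within $2\zeta^2a$ of a line between two rows in the tiling of its square. Shift the grid by multiples of $a$. Then shift each tiling transversally by a multiple of $\zeta^2a$. By averaging, we can arrange that a fraction $O(\zeta)$ of the samples is bad. Put a disc of radius $2a$ at each bad sample.

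Within $5a$ of any other sample, its arc stays within $O(\zeta^3a)$ of the line through the sample in the chosen direction. So the points of the arc within $2a$ of the sample lie in kept rectangles that the arc runs through.

Let $\mathcal T_a$ consist of all rectangles that can arise. There are $\zeta^{-2}$ grid shifts, $O(\zeta^{-3})$ directions and $\zeta^{-1}$ transversal shifts. Each tiling has $O(\zeta^{-1})$ rectangles meeting an $a\times a$ square. ∎

### 4.2. Proof of part (ii) of Theorem 1

We may assume that $\varepsilon\le\frac12$ and $\tau$ are so small that
$$(1-\varepsilon)^3cL/(1+5\tau)^3>\kappa_{\rm on}.\tag{9}$$
Fix a strategy, put $h=\lfloor(1-\varepsilon)H\rfloor$, and pause at time $1-\varepsilon$. Unless stated otherwise, occupied cells and clusters refer to this time. Steps 1–3 do not use (9), and they also hold for $c$ as in Theorem 4.

**Step 1: few cells are empty.** This is the coupon collector argument of [15]. While $j$ cells are empty, one of them is filled at rate at least $\lambda\tau^4j^2$. The time until only $4/(\lambda\tau^4)$ remain is thus dominated by a sum of independent exponential variables, of mean at most $\frac14$ and variance $O(\lambda)$. So w.h.p. $O(1/\lambda)$ cells are empty at the pause.

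Put $m=(1+1/(\lambda s))^2\log s=s^{o(1)}$. Call a cluster *big* if its area is at least $s^2/m$. The clusters have total perimeter $O(1/\lambda+s)$. By the isoperimetric inequality, the big clusters cover all but $o(s^2)$ of $S$.

**Step 2: many cheap connections cannot all be avoided.** Fix a partition of the big clusters into classes. A *link* is a set of at most $h$ empty cells whose occupation would connect two different classes. Put
$$\nu_0=\frac1{\lambda\log^6s},\qquad\nu_{j+1}=\frac{\lambda\nu_j^2}{H^2}.$$
Then $\lambda\nu_j/H^2=(H^2\log^6s)^{-2^j}$. Since $2^h\le(\log n)^{1-\varepsilon}$, we have $\nu_j=s^{1-o(1)}$ uniformly for $j\le h$.

Suppose there are $\nu_0$ disjoint links. Divide the remaining time into $h$ equal stages. Assume that after stage $j$ no link is complete, and that $\nu_j$ of these links have at most $h-j$ empty cells. Mark an empty cell in each of them.

Until $\nu_{j+1}\le\nu_j/2$ marked cells have been filled, pairs with both points in empty marked cells arrive at rate $\Omega(\lambda\nu_j^2)$. Each such pair fills a marked cell. Over one stage this rate integrates to $\Omega(H\nu_{j+1})$. By the Chernoff bound, $\nu_{j+1}$ marked cells are filled, except with probability $\exp(-s^{1-o(1)})$. By induction, some link is completed, except with probability of the same form.

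There are only $\exp(s^{o(1)})$ partitions, so w.h.p. this holds for all of them. Now group the big clusters by the final cluster that contains them. Let $P_1,P_2,\dots$ be the unions of the classes. This partition has fewer than $\nu_0$ disjoint links. The union $Y$ of a maximal disjoint family of links therefore has at most $h\nu_0$ cells, and it meets every link.

**Step 3: layers of empty curves.** A *label* is a pair $(i,t)$ with $0\le t\le(h-1)/2$. Let $U_{i,t}$ be the union of the cells reachable from $P_i$ through adjacent cells, using at most $t$ empty cells and no cell of $Y$. Put $V_{i,t}=V(U_{i,t})$. No link avoids $Y$, so the sets $V_{i,t}$ with different $i$ are disjoint. Hence for each $t$,
$$\sum_i|V_{i,t}\triangle P_i|=o(s^2).\tag{10}$$

Call a point of $\partial V_{i,t}$ *regular* if it lies in $S$ at distance more than 3 from $Y$. Regular points have two properties.

*They are at distance more than $\frac12$ from all occupied cells.* An occupied cell within $\frac12$ of $x\in\partial V_{i,t}$ would be within $\sigma+\frac12$ of $U_{i,t}$. It would therefore belong to $U_{i,t}$, although $x$ is at distance $\sigma>\frac12$ from that set.

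*Regular points with different labels are at distance more than 1.* Suppose $x\in\partial V_{i,t}$ and $x'\in\partial V_{i',t'}$ are regular and within distance 1. The cell of their midpoint is not in $Y$, and it is within $\sigma+\frac12$ of both $U_{i,t}$ and $U_{i',t'}$. If $i\ne i'$, we obtain a link of size at most $t+t'+1\le h$ that avoids $Y$. If $i=i'$ and $t<t'$, the cell belongs to $U_{i,t'}$, which is then within $\frac12$ of $x'$. Both are impossible.

In particular, regular points lie in empty cells, and each cell contains regular points of at most one label. The regular parts of all the boundaries therefore have total length $O(1/\lambda)$.

**Step 4: rectangles.** From now on $c$ is fixed, so this length is $O(Hs)$. Suppose that Proposition 8 fails. Then, for infinitely many $n$ and with probability bounded away from zero, the preceding conclusions hold and, by (7),
$$\Lambda(P)<F(L)-\varepsilon.$$
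Consider such an outcome. Take $\beta$ from Lemma 12(b), and fix a small $\zeta$. Implicit constants below do not depend on $\zeta$, and $n$ is large in terms of $\zeta$.

Erase from each $V_{i,t}$ the boundary curves of diameter less than $\log^2s$, obtaining $V'_{i,t}$. Apply Lemma 13, with $\omega=\zeta^{-3}$, to the components of diameter at least $\log^2s$ of the regular parts of the sets $\partial V'_{i,t}$. Keep only the rectangles meeting $S_\beta$. Let $k_R$ be the number of labels with a curve running through $R$, and drop $R$ if $k_R=0$. By Step 3, $R$ contains a $k_R$-wall for the union of the occupied cells.

For each label, let $W_{i,t}$ be the union of the rectangles and discs covering its curves, together with discs of radius $2\log^2s$ around the cells of $Y$. This set covers $\partial V'_{i,t}\cap S_\beta$. Summed over all labels, the discs around $Y$ have total radius $O(hm\cdot h\nu_0\log^2s)=o(s)$.

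By (8), one of $V'_{i,t}\setminus W_{i,t}$ and $V'_{i,t}\cup W_{i,t}$, say $A_{i,t}$, satisfies $\operatorname{Per}_\beta A_{i,t}\le\frac12\operatorname{Per}W_{i,t}$. All these modifications have total area at most $s^{1+o(1)}$, so (10) also holds for the $A_{i,t}$. Lemma 12(b) now forces
$$\sum_i\operatorname{Per}_\beta A_{i,t}>2Ls\qquad\text{for every }t.$$
There are at least $h/2$ values of $t$. Summing over them gives $hLs\le(1+\zeta)a\sum k_R+O(\zeta Hs)$, that is,
$$a\sum_Rk_R\ge(1-O(\zeta))hLs.\tag{11}$$

**Step 5: fixing the rectangles.** Given $a$, we count the possible families $(R,k_R)$. Sample the curves at arclength intervals $a$, and record for each sample its square in a fixed grid of mesh $a$. The first sample of a curve has $O(s^2)$ possibilities, and each later one has $O(1)$. There are $O(Hs/\log^2s)$ curves, so there are $\exp(O(Hs/a))$ possible records.

Given the record, the rectangles with their multiplicities $k_R$ form a multiset of size $O(Hs/a)$, drawn from $O(\zeta^{-7}Hs/a)$ candidates. So there are $\exp(O((Hs/a)\log(1/\zeta)))$ families altogether.

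Hence there is a *deterministic* family satisfying (11) for which the event
$$E=\{\text{each }R\text{ contains a }k_R\text{-wall for the occupied cells}\}$$
has probability at least $e^{-K}$, where
$$K=O\Big(\log(1/\zeta)\sum_Rk_R\Big).\tag{12}$$

**Step 6: a scheme of too large a value.** Record only the times and cells of the selections before the pause. Let $g_v(t)$ be the intensity of cell $v$ in the natural filtration of this record. A pair inside a union $A$ of cells forces a selection in $A$. Therefore
$$\sum_{v\subseteq A}g_v(t)\ge\lambda|A|^2.\tag{13}$$

Condition the record on $E$, and let $\tilde g_v$ be its new intensities. Put $\psi(x)=x\ln x-x+1$. Girsanov's formula for point processes [11] expresses the relative entropy as
$$\mathbb E\Big[\int_0^{1-\varepsilon}\sum_vg_v\,\psi(\tilde g_v/g_v)\,dt\ \Big|\ E\Big]=-\ln\mathbb P(E)\le K.$$
Run the conditioned process, and add *extra* points at rates $((1-\varepsilon)g_v-\tilde g_v)_+$. Both intensities are evaluated on the conditioned record alone. Since $(1-\varepsilon-x)_+\le\psi(x)/(2\varepsilon)$, the expected number of extra points is at most $K/(2\varepsilon)$. The combined intensities are at least $(1-\varepsilon)g_v$.

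Place every point uniformly in its cell, and stretch time to $[0,1]$. Inequality (13) extends to all Borel sets $A$, because the difference of its sides is concave in the fractions $|A\cap v|/|v|$. We have thus built a $(1-\varepsilon)^2\lambda$-process.

Cut each $R$ into $q=\zeta^{-1/2}$ rectangles of length $a/q$, and trim each of these by 1 on all sides. The resulting pieces are at mutual distance at least 2 and have aspect ratio at most $2\sqrt\zeta$. Each piece of $R$ inherits a $k_R$-wall for the points that are not extra.

Give each piece of $R$ weight $k_R$, and let $X$ count the extra points within $\frac12$ of the piece. By (12), the expectations $\mathbb EX$ sum to at most $\eta^4q\sum k_R$, where
$$\eta^4=O\big(\sqrt\zeta\,\log(1/\zeta)\big).$$
Discard the pieces with $\mathbb EX>\eta^2k_R$. They carry at most a fraction $\eta^2$ of the weight. By Markov's inequality, each remaining piece has a $\lceil(1-\eta)k_R\rceil$-wall with probability at least $1-\eta$.

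This is a $\max(\eta,2\sqrt\zeta)$-scheme. By (11), its value is at least
$$(1-O(\eta+\zeta))(1-\varepsilon)^2\lambda hLs=(1-O(\eta+\zeta))\frac{(1-\varepsilon)^3cL}{(1+5\tau)^3}.$$
Letting $\zeta\to0$ contradicts (9). This proves Proposition 8 online. ∎

### 4.3. Proof of part (ii) of Theorem 2

For a choice of points, let $P_i$ be its clusters and put $V_i=V(P_i)$. These sets are disjoint. As in Step 3 above, their boundaries are at distance more than $\frac12$ from all selected points, so the union of the boundaries is free. W.h.p. the following hold for every choice, also for $c$ as in Theorem 4.

**(A)** *There are $O(\lambda^{-1}\log s)$ empty cells.* Indeed, a given union of $m$ cells contains no pair with probability $\exp(-\lambda\tau^4m^2)$, and there are $s^{O(m)}$ such unions.

**(B)** *The boundary curves of diameter at least $\log s$ have total length $O(1/\lambda+s)$.* Extend the cells to the plane, and suppose these curves meet $m$ cells. Those cells form $O(m/\log s)$ connected sets, so there are $e^{O(m)}$ possibilities for them. Only $O(s)$ of them lie outside $S$, and the others are empty. A union bound excludes $m\ge C(1/\lambda+s)$ for a large constant $C$.

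By (A), $\sum|P_i|=(1-o(1))s^2$, and the boundary curves of diameter less than $\log s$ enclose total area $o(s^2)$.

Now fix $c$, and choose $\tau$ with $cL/(1+5\tau)^3>\kappa_{\rm off}$. Suppose that Proposition 8 fails. By (7), for infinitely many $n$ and with probability bounded away from zero, some choice has $\Lambda(P)<F(L)-\varepsilon$.

Take $\beta$ from Lemma 12(b). Erase all boundary curves of diameter less than $\delta s$, obtaining disjoint sets $V_i'$. Apply Lemma 13, with $\omega=\delta s/T$, to the remaining curves. Keep the rectangles that meet $S_\beta$ and are run through by a curve, and let $N$ be their number. Let $W$ be their union with all the discs.

By (B), the erased area and the area of $W$ are $O(\delta s^2)$, uniformly in $\zeta$. So for small $\delta$ the sets $A_i=V_i'\setminus W$ satisfy the area conditions of Lemma 12(b), and the rectangles lie well inside $S$. Using (8), we get
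$$2Ls<\operatorname{Per}W\le2(1+\zeta)Na+O(\zeta s).$$

For fixed $\delta$ and $\zeta$ we have $a=\Theta(s)$, so only boundedly many families of rectangles are possible. Along a subsequence, one deterministic family, with fixed $N\ge5$ and $Na\ge(1-O(\zeta))Ls$, therefore occurs with probability bounded away from zero.

Trim its rectangles by 1 on all sides, and apply Lemma 11. A square of side $N(a-2)$ is blocked at $(1-o(1))\lambda$ with probability at least $\frac12$. Hence
$$\kappa_{\rm off}\ge(1-O(\zeta))\,cL/(1+5\tau)^3,$$
which is false for small $\zeta$. This proves Proposition 8 offline. ∎

### 4.4. Proof of Theorem 4

Online, use Steps 1–3 of Section 4.2 with $\varepsilon=\frac12$. For some $t$, the regular parts of the $\partial V_{i,t}$ have total length $O(1/(\lambda H))=O(s/c)$. For this $t$, the other parts have length $O(h\nu_0+s)=O(s/c)$. Put $A_i=V_{i,t}$.

Offline, obtain $A_i$ from $V_i$ by erasing the curves of diameter less than $\log s$, and use (A) and (B).

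In both cases $\sum\operatorname{Per}A_i=O(s/c)$ and $\sum|A_i\cap P_i|=(1-o(1))s^2$. Lemma 12(a) gives $\Lambda(P)=\Omega(c^2)$, and (7) completes the proof. ∎

## 5. Concluding remarks

For $c\ge1.05\,\kappa$, the limit in either setting is
$$\Big(1-\frac{\kappa^2}{\pi c^2}\Big)^2,$$
and it is asymptotically optimal to fence off a quarter disc in a corner. In general, the online limit at $c$ equals the offline limit at $c\,\kappa_{\rm off}/\kappa_{\rm on}$. The numerical values of the two constants remain unknown, and we have no closed form for $F$ beyond the range in Proposition 3.

## Appendix: Proof of Proposition 3

**Values.** Lemma 12(a), applied to the faces, gives $F(L)\ge1/(3(2L+4)^2)$. Square grids give $F(L)=O(L^{-2})$.

A quarter circle of length $L\le1$ about a corner cuts off area $L^2/\pi$. Its polygonal approximations show that
$$F(L)\le\max\{(1-L^2/\pi)^2,\tfrac12\}.\tag{14}$$

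A subset of the unit square of area $x\le\frac12$ has relative perimeter at least $\min(\sqrt{\pi x},1)$. This follows by reflection from the isoperimetric inequality for the flat torus [9]. If $L<1$, no union of faces can therefore have area in $[\frac13,\frac23]$. So some face has area more than $\frac23$, and by the same inequality it has area at least $1-L^2/\pi$. Together with (14), this proves the formula.

**Right continuity.** We show that for every $\varepsilon>0$ there is a network of length at most $L$ and load at most $F(L+)+\varepsilon$.

Take any network of length at most $L+1$, and a small $\delta>0$. By the isoperimetric inequality, its faces of area less than $\delta$ have total area $O(\sqrt\delta)$. As long as such a face exists, merge it with a neighbour by deleting an edge. No two originally large faces are merged, so $\sqrt\Lambda$ grows by $O(\sqrt\delta)$.

Delete the edges that do not separate two faces. At most $1/\delta$ faces remain, so by Euler's formula the network is a union of $O(1/\delta)$ arcs with disjoint interiors. Replace each arc by an inscribed polygon with arclength steps $\delta$. By the winding number argument for (T), points at distance more than $\delta$ from the arcs that were separated remain separated. So $\sqrt\Lambda$ grows by a further $O(\delta)$.

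We now have $O(1/\delta)$ segments whose lengths sum to at most the original length. Apply this procedure to networks with lengths at most $L+o(1)$ and loads tending to $F(L+)$. Pass to a subsequence along which the segments converge. The limit network has length at most $L$. Any compact connected subset of one of its faces eventually lies in a single face of the approximants, so the load does not increase in the limit. This proves the claim.

**Left continuity.** Suppose $F(L)<F(L-)$. Choose $\Gamma$ of length at most $L$ with $\Lambda(\Gamma)<F(L-)$. Its length is exactly $L$. Moreover, no modification inside a sufficiently small disc that preserves the separation of faces outside the disc can shorten it.

Consequently $\Gamma$ has no edge along the boundary of the square, and no loose end or bend inside it. Two edges at an angle below $120^\circ$ could be shortened by a tripod. So every interior vertex has three edges, at angles of $120^\circ$. An edge reaching the boundary is perpendicular to it and does not end in a corner, since otherwise its last part could be replaced by a shorter perpendicular.

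In a connected component of $\Gamma$, all edge directions agree modulo $60^\circ$. The component thus cannot have both horizontal and vertical edges. Say it has no horizontal edge, so that it misses the left and right sides.

Consider a leftmost vertex of the component. It is not interior, because an interior vertex has an edge pointing strictly to the left. So it lies on the top or bottom side, and its edge is vertical. The other end of this edge is also leftmost, and hence lies on the opposite side.

It follows that $\Gamma$ consists of $m=L$ parallel unit segments, and $\Lambda(\Gamma)\ge1/(m+1)$. But load $1/(m+1)$ can be reached with length less than $m$. For $m=1$ this follows from (14). For $m\ge2$, cut off $m-1$ vertical strips of width $1/(m+1)$ and halve the remainder horizontally, using length $m-1+2/(m+1)<m$. Thus $F(L-)\le\Lambda(\Gamma)$, a contradiction. ∎
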